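# Boundary stabilization of the Moore–Gibson–Thompson equation: optimal geometry, sharp rates, and the supercritical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known boundary stabilization theorems for the linear MGT equation assume a star-shaped geometry and the sign condition $\gamma=\alpha-\tau c^2/b\ge0$. For the usual absorbing feedback, we replace the geometric assumption by a necessary and sufficient one and find the sharp dependence of the decay rate on $\sup\gamma$. In one dimension we find an exact negative stability threshold. We then remove the sign condition: with an additional boundary feedback, the equation can be stabilized for arbitrarily negative $\gamma$, at every rate below $c^2/b$. No boundary control achieves a rate above $c^2/b$.

## 1. The problem and previous results

Consider
$$\tau u_{ttt}+\alpha(x)u_{tt}-c^2\Delta u-b\Delta u_t=0\ \text{ in }\Omega,\qquad u|_{\Gamma_D}=0,\qquad (\partial_\nu u+ku+\eta u_t)|_{\Gamma_N}=h .$$
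Put $\kappa=c^2/b$ and $\gamma=\alpha-\tau\kappa$. For $h=0$ and $n=2,3$, exponential stability has been established in the following cases.

* Bongarti and Lasiecka [1] assume $\gamma\ge0$, $k=0$, constant $\eta>0$, and $\Gamma_N=\{(x-x_0)\cdot\nu>0\}$.
* Bongarti, Lasiecka and Triggiani [2] remove the geometric condition on the damped part. They keep $\gamma\ge0$ and a star-shaped Dirichlet part.
* Bongarti, Lasiecka and Rodrigues [3] allow $0\le\gamma\in L^\infty$ and an undamped Robin part that is star-shaped and convex. The nonlinear equation is treated under these hypotheses in [4]. See also the survey [5].

For $\gamma<0$ the undamped equation is unstable. Conti, Liverani and Pata [6] stabilize it by coupling it to a heat equation throughout the domain. I know of no earlier boundary stabilization theorem in this regime, and no earlier necessary and sufficient condition for $\gamma\ge0$.

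### Setting

Rescaling time, we take $\tau=b=1$. This replaces $(\gamma,\kappa,\eta)$ by $(\gamma/\sqrt{\tau b},\ \kappa\sqrt{\tau/b},\ \eta\sqrt{b/\tau})$. From now on $c,C$ denote positive constants.

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be bounded, connected and Lipschitz. Let $\Gamma_D\subset\partial\Omega$ be closed, and put $\Gamma_N=\partial\Omega\setminus\Gamma_D$. Let $\gamma\in L^\infty(\Omega)$ be real, and let $0\le k,\eta\in L^\infty(\Gamma_N)$. We assume that $\eta>0$ a.e. on some nonempty relatively open subset of $\Gamma_N$.

Set $H=L^2(\Omega)$ and $U=L^2(\Gamma_N)$. Let $V$ be the $H^1(\Omega)$-closure of the restrictions of $C_c^\infty(\mathbb R^n\setminus\Gamma_D)$. We assume that
$$\|v\|_V^2=\int_\Omega|\nabla v|^2+\int_{\Gamma_N}k|v|^2$$
defines an equivalent norm on $V$. Let $A:V\to V'$ be the associated operator, and let $Bv=\sqrt\eta\,v|_{\Gamma_N}$.

An additional control $g$ enters through $h'+\kappa h=\sqrt\eta\,g$. In the variable $z=u'+\kappa u$ of [7], the problem reads
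$$u'=z-\kappa u,\qquad z''+Az+B^*Bz'+\gamma z'=\kappa\gamma u'+B^*g. \tag{M}$$
Its state is $\Psi=(u,z,z')\in X=V\times Y$, where $Y=V\times H$. The norm of $\Psi$ is equivalent to that of $(u,u_t,u_{tt})$ in $H^1\times H^1\times L^2$.

For $g=0$, (M) defines the semigroup $S_\gamma(t)$ studied in [1–4]. We call its generator $\mathcal A$. We compare it with the wave equation
$$w''+Aw+B^*Bw'+\gamma w'=f+B^*g. \tag{W}$$
For $f=g=0$, (W) defines a semigroup $W_\gamma(t)$ on $Y$, with generator $\mathcal G_\gamma$. Thus $W_0$ is the ordinary wave equation with boundary damping.

## 2. Results

**Theorem 1 (optimal geometry and sharp rate).** The following are equivalent.

1. $W_0$ is exponentially stable.
2. $S_\gamma$ is exponentially stable for every $\gamma\ge0$.
3. There are $c,C>0$ such that, for all $\Lambda\ge1$ and all $\gamma$ with $-c/\Lambda\le\gamma\le\Lambda$,
$$\|S_\gamma(t)\|\le C\sqrt\Lambda\,e^{-ct/\Lambda}.$$

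The order $1/\Lambda$ of the rate is optimal: for $\gamma\equiv\Lambda$ large, $\mathcal A$ has an eigenvalue with real part at least $-C/\Lambda$.

In particular, the decay is uniform on bounded sets of nonnegative $\gamma$, but not over all $\gamma\ge0$.

Condition 1 is the case $\gamma=0$ of each linear stability theorem quoted above, and it holds far more generally. For example, suppose that $\Omega$ and $\eta$ are smooth, $k=0$, $\Gamma_D$ is a union of boundary components, and $\partial\Omega$ has no contact of infinite order with its tangents. By Bardos, Lebeau and Rauch [8], condition 1 holds if every generalized ray meets $\{\eta>0\}$ at a nondiffractive point within a fixed time.

The next theorem treats each $\gamma$ separately. Write $\omega_{\rm ess}$ for the essential growth bound, and put
$$q_\lambda=\lambda^2\Big(1+\frac{\gamma}{\lambda+\kappa}\Big),\qquad Q(\lambda)=A+\lambda B^*B+q_\lambda:V\to V'.$$

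**Theorem 2 (exact criterion).**

(a) For every real $\gamma$,
$$\omega_{\rm ess}(S_\gamma)=\max\{-\kappa,\ \omega_{\rm ess}(W_\gamma)\}.$$
The semigroup $S_\gamma$ is exponentially stable if and only if $\omega_{\rm ess}(W_\gamma)<0$ and $Q(\lambda)$ is injective for $\operatorname{Re}\lambda\ge0$. For constant $\gamma$, $\omega_{\rm ess}(W_\gamma)=\omega_{\rm ess}(W_0)-\gamma/2$.

(b) Let $\gamma\ge0$. Then $S_\gamma$ is bounded, and it is exponentially stable if and only if $W_\gamma$ is. Neither generator has imaginary spectrum, and
$$1+\|(is-\mathcal A)^{-1}\|\asymp1+\|(is-\mathcal G_\gamma)^{-1}\|\qquad(s\in\mathbb R).$$

Section 5 deduces polynomial and logarithmic decay results from (b).

**Theorem 3 (an exact supercritical threshold).** Let $\Omega=(0,1)$, $\Gamma_D=\{0\}$, $k=0$ and $0<\eta<1$. Let $\gamma$ be a constant with $-(1-\eta^4)\kappa\le\gamma<0$. Then $S_\gamma$ is exponentially stable if and only if
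$$\gamma>-\log\frac{1+\eta}{1-\eta}.$$

For large $\kappa$ this threshold lies inside the stated range. So the absorbing feedback alone can fail even when $\alpha>0$. We therefore use the control $g$.

Call $\omega>0$ an *attainable rate* if there are $T,C>0$ and a bounded linear map $K:X\to L^2(0,T;U)$ such that the feedback
$$g(jT+t)=(K\Psi(jT))(t),\qquad 0\le t<T,\quad j=0,1,\dots,$$
gives $\|\Psi(t)\|\le Ce^{-\omega t}\|\Psi(0)\|$ for all initial data.

For nonconstant $\gamma$ we use the following condition.

**(G)** We have $k=0$. For some choice of origin, $c\,x\cdot\nu\le\eta\le C\,x\cdot\nu$ a.e. on $\Gamma_N$, and for all $r<1$ close to $1$,
$$r\overline\Omega\cap\Gamma_N=\emptyset,\qquad r\Gamma_D\cap\Omega=\emptyset .$$

Condition (G) holds in the geometry of [1] when $\Omega$ is convex and $\eta=x\cdot\nu$, as one sees from the supporting hyperplanes. It also holds, with constant $\eta$, for a strictly star-shaped domain from which a strictly star-shaped Dirichlet obstacle with the same centre has been removed. The two parts of the boundary are allowed to touch.

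**Theorem 4 (no sign condition).** Suppose that either

* (i) $\gamma$ is any real constant and $W_0$ is exponentially stable, or
* (ii) $\gamma$ is any real $L^\infty$ function and (G) holds.

Then **every rate $\omega\in(0,\kappa)$ is attainable.** This is sharp in two senses.

(a) In any geometry and for any $\gamma$, if $\Delta u(0)\notin L^2(\Omega)$, then no boundary control gives $\|\Psi(t)\|=O(e^{-\omega t})$ with $\omega>\kappa$.

(b) If $\gamma\le0$ is constant and some rate is attainable, then $W_0$ is exponentially stable.

The additional feedback is nonlocal and depends on $\gamma$. A time-invariant version is given at the end of Section 7.

## 3. Preliminaries

The operator $\mathcal G_0(w,p)=(p,-Aw-B^*Bp)$, with domain $\{(w,p)\in V\times V:\ Aw+B^*Bp\in H\}$, is maximal dissipative by Lax–Milgram. It has compact resolvent, since $B$ and the embedding $V\subset H$ are compact. The operators $\mathcal G_\gamma$ and
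$$\mathcal A(u,z,p)=\big(z-\kappa u,\ p,\ -Az-B^*Bp-\gamma(p-\kappa z+\kappa^2u)\big)$$
are bounded perturbations of $\mathcal G_0$ and $0\oplus\mathcal G_0$, respectively. In particular, $D(\mathcal A)=V\times D(\mathcal G_0)$.

Solutions of (W) satisfy
$$\tfrac12\tfrac d{dt}\|(w,w')\|_Y^2=-\|Bw'\|^2-\int\gamma|w'|^2+\operatorname{Re}(f,w')+\operatorname{Re}(g,Bw'). \tag{1}$$
Hence
$$\sup_{[0,T]}\|(w,w')\|_Y+\|Bw'\|_{L^2(0,T;U)}\le C_T\big(\|(w,w')(0)\|_Y+\|f\|_{L^2(0,T;H)}+\|g\|_{L^2(0,T;U)}\big). \tag{2}$$
As usual, one first solves for smooth data, subtracting $(A^{-1}B^*g,0)$ from the state, and then extends by density using (2). The same applies to (M).

For $g=0$ the second equation of (M) is
$$z''+Az+B^*Bz'=-\gamma u''. \tag{3}$$
Pairing it with $z'=u''+\kappa u'$ gives the known identity
$$\frac d{dt}\Big(\|(z,z')\|_Y^2+\kappa\int\gamma|u'|^2\Big)=-2\|Bz'\|^2-2\int\gamma|u''|^2. \tag{4}$$

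Fix $T>0$. For $\xi\in Y$, let $O_\gamma\xi=Bw'\in L^2(0,T;U)$, where $(w,w')=W_\gamma(t)\xi$.

**Lemma 5.**

(a) Let $\Psi$ solve (M) with data $(u_0,\xi)$ and control $g$. Let $w$ solve (W) with data $\xi$, $f=0$ and the same $g$. Let $\tilde u'+\kappa\tilde u=w$, $\tilde u(0)=u_0$. Then the map $(u_0,\xi,g)\mapsto\Psi(T)-(\tilde u,w,w')(T)$ is compact.

(b) For constant $\gamma$, the operators $W_\gamma(T)-e^{-\gamma T/2}W_0(T)$ and $O_\gamma-e^{-\gamma t/2}O_0$ are compact.

*Proof.* By Arzelà–Ascoli, bounded subsets of $C([0,T];V)\cap C^1([0,T];H)$ are relatively compact in $C([0,T];H^{3/4}(\Omega))$. So $y\mapsto(y,By)$ is compact from the former space into $C([0,T];H\times U)$.

(a) The difference $z-w$ solves (W) with zero data, zero control and $f=\kappa\gamma(z-\kappa u)$. This $f$ depends compactly on $(u_0,\xi,g)$. Apply (2), and then integrate the equation for $u-\tilde u$.

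(b) Put $\beta=\gamma/2$ and $y=e^{\beta t}w$, where $w$ is the free solution with data $\xi=(w_0,w_1)$. Then
$$y''+Ay+B^*By'=\beta^2y+\beta B^*By,\qquad (y,y')(0)=\xi+(0,\beta w_0).$$
The inputs $\beta^2y$ and $\beta By$, and the correction $(0,\beta w_0)$, depend compactly on $\xi$. Apply (2) and use $w'=e^{-\beta t}(y'-\beta y)$. ∎

**Lemma 6.** If $\theta\in V$, $q\in L^\infty(\Omega;\mathbb C)$, $A\theta+q\theta=0$ and $B\theta=0$, then $\theta=0$.

*Proof.* Choose a small ball $D$ centred on $\Gamma_N$, disjoint from $\Gamma_D$, with $\eta>0$ a.e. on $D\cap\partial\Omega$. The trace of $\theta$ vanishes there. Hence the extension of $\theta$ by zero belongs to $H^1(\Omega\cup D)$ and solves $-\Delta\theta+q\theta=0$ weakly in $\Omega\cup D$. It vanishes on a nonempty open set. The classical unique continuation theorem for bounded potentials gives $\theta=0$. ∎

For $\lambda\ne-\kappa$, the eigenvectors of $\mathcal A$ are exactly the vectors $(z/(\lambda+\kappa),z,\lambda z)$ with $0\ne z\in\ker Q(\lambda)$.

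We also use the following standard fact [9, Cor. IV.2.11]. A $C_0$-semigroup is exponentially stable if and only if $\omega_{\rm ess}<0$ and its generator has no eigenvalue with $\operatorname{Re}\lambda\ge0$.

## 4. Proof of Theorem 1

Clearly 3 implies 2. Taking $\gamma=0$ shows that 2 implies 1.

Assume 1. In the spirit of Haraux [10], we treat the interior dissipation as a source term. Let $-\varepsilon\le\gamma\le\Lambda$, where $\varepsilon=c/\Lambda$ and $c$ is small. All constants below are independent of $\gamma$, $\Lambda$ and $t$. For data in $D(\mathcal A)$ put
$$e=\|\Psi\|^2+\kappa\int\gamma_+|u'|^2,\qquad m=\sup_{[0,t]}e,\qquad I=\int_0^t\|\Psi\|^2,\qquad D=\int_0^t\!\!\int\gamma_+|u''|^2 .$$
Note that $\|u'\|+\|u''\|\le C\|\Psi\|$ and
$$u(t)=e^{-\kappa t}u(0)+\int_0^te^{-\kappa(t-s)}z(s)\,ds. \tag{5}$$
Identities (4) and (5) give $m+D\le C(e(0)+\varepsilon m+\varepsilon I)$. For small $c$, therefore,
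$$m+D\le C(e(0)+\varepsilon I).$$

Apply Duhamel's formula for $W_0$ to (3). Young's convolution inequality and (5) give
$$I\le Ce(0)+C\int_0^t\|\gamma u''\|^2\le C\big(e(0)+\Lambda D+\varepsilon^2I\big)\le C\Lambda e(0)+C(\Lambda\varepsilon+\varepsilon^2)I .$$
For small $c$ we conclude that
$$I\le C\Lambda e(0),\qquad m\le Ce(0). \tag{6}$$

Next, pairing (3) with $z=u'+\kappa u$ gives
$$\kappa\int\gamma|u'|^2=\|z\|_V^2-\|z'\|^2+\Theta',$$
where
$$\Theta=\operatorname{Re}(z',z)+\tfrac12\|Bz\|^2+\tfrac12\int\gamma|u'|^2+\kappa\operatorname{Re}(\gamma u',u).$$
Since $|\Theta|\le C\Lambda\|\Psi\|^2$ and $\gamma_+\le\gamma+\varepsilon$, (6) yields $\int_0^te\le C\Lambda e(0)$.

The second bound in (6), started at time $s$, gives $e(t)\le Ce(s)$ for $s\le t$. Hence $t\,e(t)\le C\Lambda e(0)$. So $e$ is halved over every interval of length $2C\Lambda$. Since $\|\Psi\|^2\le e\le C\Lambda\|\Psi\|^2$, statement 3 follows.

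For optimality, take $\gamma\equiv\Lambda=\delta^{-2}$ and $\lambda=\delta\sigma$. The equation $Q(\lambda)z=0$ becomes
$$\Big(A+\delta\sigma B^*B+\delta^2\sigma^2+\frac{\sigma^2}{\kappa+\delta\sigma}\Big)z=0 .$$
The first eigenvalue $\mu_1$ of $A$ is simple because $\Omega$ is connected. Let $\phi_1$ be an eigenfunction. At $\delta=0$ we have the solution $\sigma_0=i\sqrt{\kappa\mu_1}$, $z=\phi_1$. The linearization
$$(\dot\sigma,\dot z)\mapsto(A-\mu_1)\dot z+(2\sigma_0/\kappa)\dot\sigma\phi_1$$
is an isomorphism from $\mathbb C\times(V\cap\phi_1^\perp)$ onto $V'$. The implicit function theorem gives a solution with $\sigma=\sigma_0+O(\delta)$. Thus $\operatorname{Re}\lambda=O(\delta^2)=O(1/\Lambda)$. ∎

## 5. Proof of Theorem 2

**(a)** By Lemma 5(a), $S_\gamma(T)$ is a compact perturbation of a triangular operator on $V\times Y$ with diagonal entries $e^{-\kappa T}I$ and $W_\gamma(T)$. The essential spectral radius of such an operator is the larger of those of its diagonal entries. This proves the formula. The stability criterion follows from the end of Section 3, and the last assertion from Lemma 5(b).

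**(b)** Boundedness follows from (4) and (5).

The operator $Q(0)=A$ is injective. Suppose that $Q(\lambda)z=0$ with $z\ne0$, $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$. Then
$$\lambda^{-1}\|z\|_V^2+\|Bz\|^2+\lambda\|z\|^2+\frac\lambda{\lambda+\kappa}\int\gamma|z|^2=0 .$$
Every term has nonnegative real part, so $Bz=0$. This contradicts Lemma 6. The same argument applies to $\mathcal G_\gamma$, with $\lambda/(\lambda+\kappa)$ replaced by $1$. So neither generator has an eigenvalue with $\operatorname{Re}\lambda\ge0$, and (a) gives the equivalence of exponential stability.

The operator $is-\mathcal G_\gamma$ is invertible because $\mathcal G_\gamma$ has compact resolvent. The operator $is-\mathcal A$ is an injective compact perturbation of an invertible triangular operator, so it is invertible too.

It remains to compare
$$\rho_S=1+\|(is-\mathcal A)^{-1}\|\quad\text{and}\quad\rho_W=1+\|(is-\mathcal G_\gamma)^{-1}\|$$
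for $|s|\ge1$. A comparison with a damped wave resolvent was used, for an MGT equation with memory, by Nicaise and Bounadja [11].

If $\zeta=(-is-\mathcal G_\gamma^*)^{-1}\xi$, then $\|\gamma^{1/2}\zeta_2\|^2\le\operatorname{Re}\langle\xi,\zeta\rangle\le\rho_W\|\xi\|^2$. By duality,
$$\|(is-\mathcal G_\gamma)^{-1}(0,\gamma^{1/2}f)\|\le\rho_W^{1/2}\|f\|. \tag{7}$$

Let $\Psi=(u,z,p)=(is-\mathcal A)^{-1}F$, and put $r=z-\kappa u$ and $q=p-\kappa r$. Pair $F$ with $\Psi$ in the Hermitian form on the left of (4). This gives $\|\gamma^{1/2}q\|^2\le C\|F\|\|\Psi\|$. Since $isr=q+F_2-\kappa F_1$, it follows that
$$\|\gamma^{1/2}r\|\le C\rho_S^{1/2}\|F\|.$$
Now $(is-\mathcal G_\gamma)(z,p)=(F_2,F_3+\kappa\gamma r)$, so (7) gives
$$\|(z,p)-(is-\mathcal G_\gamma)^{-1}(F_2,F_3)\|\le C(\rho_S\rho_W)^{1/2}\|F\|.$$
Also $u=(z+F_1)/(is+\kappa)$. Taking suprema over $F$, we obtain
$$\rho_S\le C\rho_W+C(\rho_S\rho_W)^{1/2},\qquad \rho_W\le\rho_S+C(\rho_S\rho_W)^{1/2}.$$
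Hence $\rho_S\asymp\rho_W$. ∎

**Corollary 7.** Let $\gamma\ge0$.

(a) For each $a>0$, $\|S_\gamma(t)\mathcal A^{-1}\|=O(t^{-a})$ if and only if $\|W_\gamma(t)\mathcal G_\gamma^{-1}\|=O(t^{-a})$.

(b) Let $\Omega$ be smooth and $k=0$. Suppose that a smooth hypersurface splits $\partial\Omega$ into nonempty Dirichlet and Neumann parts. Let $\eta\not\equiv0$ be Hölder continuous with exponent greater than $1/2$, and let it tend to $0$ at the interface. Then, with no further geometric condition,
$$\|S_\gamma(t)\mathcal A^{-1}\|\le C/\log(2+t).$$

*Proof.* (a) By Borichev and Tomilov [12], for a bounded Hilbert space semigroup without imaginary spectrum, this decay is equivalent to the resolvent bound $O(|s|^{1/a})$. Apply Theorem 2(b).

(b) Under these hypotheses, Cornilleau and Robbiano [13, Prop. 1.1] prove that $R_0:=\|(is-\mathcal G_0)^{-1}\|\le Ce^{C|s|}$. If $(is-\mathcal G_\gamma)\xi=F$, then $\|\gamma\xi_2\|^2\le\|\gamma\|_\infty\|F\|\|\xi\|$ and $\|\xi\|\le R_0(\|F\|+\|\gamma\xi_2\|)$. Therefore
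$$\|\xi\|\le(2R_0+\|\gamma\|_\infty R_0^2)\|F\|.$$
By Theorem 2(b), $\|(is-\mathcal A)^{-1}\|\le Ce^{C|s|}$. For a bounded semigroup this bound implies the stated decay [14]. ∎

## 6. Proof of Theorem 3

Put $\varrho=(1-\eta)/(1+\eta)$. D'Alembert's formula gives $W_0(2)=-\varrho I$. By Theorem 2(a), $\omega_{\rm ess}(S_\gamma)<0$ if and only if $e^\gamma>\varrho$. It remains to exclude eigenvalues $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ when $e^\gamma>\varrho$.

Let $\alpha=\kappa+\gamma\in[\eta^4\kappa,\kappa)$ and $m=m(\lambda)=\sqrt{(\lambda+\kappa)/(\lambda+\alpha)}$. An eigenfunction is a multiple of $\sinh(\lambda x/m)$, and the boundary condition gives
$$e^{2\lambda/m}=\frac{\eta m-1}{\eta m+1}. \tag{8}$$

The probability measure $d\mu=dr/\big(\pi\sqrt{(\kappa-r)(r-\alpha)}\big)$ on $(\alpha,\kappa)$ satisfies $\int(\lambda+r)^{-1}d\mu=(\lambda+\alpha)^{-1/2}(\lambda+\kappa)^{-1/2}$. Hence
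$$\frac1m=1-\int\frac{r-\alpha}{\lambda+r}\,d\mu,\qquad m=1+\int\frac{\kappa-r}{\lambda+r}\,d\mu .$$

Since $|\lambda/(\lambda+r)|\le1$, the first formula gives $\operatorname{Re}(\lambda/m)\ge-\int(r-\alpha)\,d\mu=\gamma/2$. So the left side of (8) has modulus at least $e^\gamma>\varrho$.

The number $1/(\lambda+r)$ lies in the closed disc with diameter $[0,1/r]$. By the second formula, $m$ lies in the disc with diameter $[1,m(0)]$. Moreover $m(0)=\sqrt{\kappa/\alpha}\le\eta^{-2}$. The disc with diameter $[1,\eta^{-2}]$ is exactly the set where $|\eta m-1|\le\varrho|\eta m+1|$. So the right side of (8) has modulus at most $\varrho$, and (8) is impossible. ∎

## 7. Proof of Theorem 4

We first show that, for some $T$ and some compact operator $R$ from $Y$ into a Hilbert space,
$$\|\xi\|_Y^2\le C\big(\|O_\gamma\xi\|^2+\|R\xi\|^2\big). \tag{O}$$
This lets us cancel the wave part of $S_\gamma(T)$ up to a compact operator. Only finitely many modes then remain to be moved.

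In case (i), choose $T$ with $\|W_0(T)\|^2\le1/2$. By (1), $\|\xi\|^2\le4\|O_0\xi\|^2$, and Lemma 5(b) gives (O). Case (ii) takes the next two steps.

### Step 1. A Rellich inequality

Inequalities of the following type are due to Grisvard and to Komornik and Zuazua; see [15]. Solutions need not belong to $H^2$, so we give a proof by difference quotients, a device used for mixed problems by Savaré [16].

**Lemma 8.** Assume (G). If $v\in V$ and $Av=f+B^*\varphi$ with $f\in H$ and $\varphi\in U$, then
$$2\operatorname{Re}(f,x\cdot\nabla v)\ge(2-n)\|\nabla v\|^2-C\|\varphi\|^2 .$$

*Proof.* For $y\in V$, let $\tilde y$ and $G$ be the extensions of $y$ and $\nabla y$ by zero. For $r<1$ close to $1$, put $y_r(x)=\tilde y(rx)$ and $d_r=\int_{\Omega\setminus r\Omega}|\nabla y|^2$. We claim that $y_r\in V$ and
$$\|\nabla y_r\|^2=r^{2-n}\big(\|\nabla y\|^2-d_r\big),\qquad \|B(y-y_r)\|^2\le C(1-r)d_r, \tag{9}$$
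$$y(x)-y_r(x)=\int_r^1x\cdot G(tx)\,dt\quad\text{for a.e. }x\in\Omega. \tag{10}$$

By density it suffices to take $y\in C_c^\infty(\mathbb R^n\setminus\Gamma_D)$. Then $\tilde y$ is smooth outside a compact subset of $\Gamma_N$, and its support lies in $\Omega\cup\Gamma_N$. By (G), $y_r$ is smooth near $\overline\Omega$ and vanishes near $\Gamma_D$. So $y_r\in V$. A change of variables gives the equality in (9), and the fundamental theorem of calculus gives (10).

Formula (10) also holds for a.e. $x\in\Gamma_N$ with $x\cdot\nu>0$, since then $tx\in\Omega$ for $t<1$ close to $1$. By (G), the map $(t,x)\mapsto tx$ is injective on $(r,1)\times\Gamma_N$, and its image misses $r\Omega$. Its Jacobian is $t^{n-1}x\cdot\nu$. Cauchy–Schwarz and the area formula give
$$\int_{\Gamma_N}(x\cdot\nu)|y-y_r|^2\le C(1-r)\int_r^1\!\!\int_{\Gamma_N}(x\cdot\nu)|G(tx)|^2\le C(1-r)d_r .$$
This proves the claim.

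Now take $y=v$ and test the equation with $v-v_r$. We have
$$2\operatorname{Re}(\nabla v,\nabla(v-v_r))\ge\|\nabla v\|^2-\|\nabla v_r\|^2=(1-r^{2-n})\|\nabla v\|^2+r^{2-n}d_r$$
and
$$2|(\varphi,B(v-v_r))|\le r^{2-n}d_r+C(1-r)\|\varphi\|^2 .$$
Therefore
$$2\operatorname{Re}(f,v-v_r)\ge(1-r^{2-n})\|\nabla v\|^2-C(1-r)\|\varphi\|^2 .$$
Divide by $1-r$ and let $r\to1$. By (10) and the strong continuity of dilations in $L^2$, $(v-v_r)/(1-r)\to x\cdot\nabla v$ in $H$. ∎

### Step 2. Proof of (O) under (G)

We use the classical Carleman weight; compare [17]. Shift time to $[-T/2,T/2]$ and put $\psi=|x|^2/2-t^2/4$. Fix $T>2$ so large that $\psi\le-1$ on $\Omega$ at $t=\pm T/2$.

Let $w$ be a free solution of (W) with initial data $\xi\in D(\mathcal G_\gamma)$. Set
$$m=\max_t\|(w,w')\|_Y^2,\qquad Z=\int\big(\|Bw'\|^2+\|Bw\|^2+\|w\|^2\big)\,dt .$$
For $s>0$ put $v=e^{s\psi}w$, $N=x\cdot\nabla+\frac t2\partial_t$ and $e_v=\|v_t\|^2+\|\nabla v\|^2$. Then
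$$v_{tt}-\Delta v=-2sNv-\gamma v_t+b_sv \tag{11}$$
with $b_s$ bounded. On $\Gamma_N$ we have, in the weak sense,
$$\partial_\nu v=-\eta e^{s\psi}w'+s(x\cdot\nu)v=\sqrt\eta\,\varphi .$$
By (G), $\int(\|\varphi\|^2+\|Bv_t\|^2+\|Bv\|^2)\,dt\le C_sZ$.

Integration by parts and Lemma 8 give
$$\begin{aligned}
\operatorname{Re}(v_{tt},x\cdot\nabla v)&=\tfrac d{dt}\operatorname{Re}(v_t,x\cdot\nabla v)+\tfrac n2\|v_t\|^2-\tfrac12\textstyle\int_{\Gamma_N}(x\cdot\nu)|v_t|^2,\\
\operatorname{Re}(-\Delta v,x\cdot\nabla v)&\ge(1-\tfrac n2)\|\nabla v\|^2-C\|\varphi\|^2,\\
\operatorname{Re}(v_{tt}-\Delta v,\tfrac t2v_t)&=\tfrac d{dt}(\tfrac t4e_v)-\tfrac14e_v-\tfrac t2\operatorname{Re}(\varphi,Bv_t),\\
\operatorname{Re}(v_{tt}-\Delta v,v)&=\tfrac d{dt}\operatorname{Re}(v_t,v)-\|v_t\|^2+\|\nabla v\|^2-\operatorname{Re}(\varphi,Bv).
\end{aligned}$$
Add the first three lines to $\frac{n-1}2$ times the fourth, and integrate in time. With $C$ independent of $s$, we get
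$$\int\operatorname{Re}\big(v_{tt}-\Delta v,\ Nv+\tfrac{n-1}2v\big)\,dt\ge\tfrac14\int e_v\,dt-C(1+s^2)e^{-2s}m-C_sZ .$$
By (11), the integrand on the left is at most
$$-2s\|Nv\|^2+\|\gamma\|_\infty\|v_t\|\|Nv\|+C_s\|v\|\big(e_v^{1/2}+\|v\|\big).$$
For $s\ge2\|\gamma\|_\infty^2$ this is at most $\frac18e_v+C_s\|v\|^2$. Therefore
$$\int e_v\,dt\le C(1+s^2)e^{-2s}m+C_sZ .$$

For $|t|\le1$ we have $\psi\ge-1/4$, so $e_v\ge\frac12e^{-s/2}\|(w,w')\|_Y^2-C_s\|w\|^2$. Identity (1) and Gronwall's inequality, used in both time directions, give $m\le C(\|(w,w')(t)\|_Y^2+Z)$ for every $t$. Combining these estimates,
$$c\,e^{-s/2}m\le C(1+s^2)e^{-2s}m+C_sZ .$$
Fix $s$ large. Then $\|\xi\|^2\le m\le CZ$. By density this is (O), with $R\xi=(w,Bw)\in L^2(0,T;H\times U)$. This operator is compact, by the proof of Lemma 5.

### Step 3. Cancelling the wave part

Let $L^wg\in Y$ and $Lg\in X$ be the states reached at time $T$ from zero by (W) with $f=0$ and by (M), respectively. Let $J(w,p)=(w,-p)$.

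If $w$ solves (W) with $f=0$, and $y$ is a free solution, direct differentiation gives
$$\tfrac d{dt}\big\langle(w,w')(t),\,J(y,y')(T-t)\big\rangle_Y=-\big(g(t),By'(T-t)\big).$$
Hence
$$W_\gamma(T)^*J=JW_\gamma(T),\qquad \|(L^w)^*J\xi\|=\|O_\gamma\xi\|. \tag{12}$$

By (O), the operator $(g,\zeta)\mapsto L^wg+JR^*\zeta$ has an adjoint that is bounded below. It therefore has a bounded right inverse. So there is a bounded $K_0:Y\to L^2(0,T;U)$ for which $W_\gamma(T)+L^wK_0$ is compact.

Let $\Pi:X\to Y$ be the projection, and put
$$F=S_\gamma(T)+LK_0\Pi .$$
By Lemma 5(a), $F$ is a compact perturbation of a triangular operator with diagonal entries $e^{-\kappa T}I$ and $0$. Its essential spectral radius is therefore $e^{-\kappa T}$.

### Step 4. The remaining modes are controllable

Let $|\mu|>e^{-\kappa T}$. Let $\mathcal N$ be the space of continuous linear functionals $\ell$ on $X$ with $\ell F=\mu\ell$ and $\ell L=0$. We claim that $\mathcal N=\{0\}$.

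By Step 3, $\mathcal N$ is finite dimensional. It can also be described by the conditions $\ell S_\gamma(T)=\mu\ell$ and $\ell L=0$.

Any state reachable from zero is reachable at a time $jT$, by delaying the control. It is thus a finite sum of terms $S_\gamma(T)^iLg_i$, and every $\ell\in\mathcal N$ annihilates it. The reachable states form an $S_\gamma(t)$-invariant space. Hence $\ell\mapsto\ell S_\gamma(t)$ is a continuous semigroup on $\mathcal N$.

If $\mathcal N\ne\{0\}$, it therefore contains some $\ell\ne0$ with $\ell S_\gamma(t)=e^{\lambda t}\ell$. Here $e^{\lambda T}=\mu$, so $\lambda\ne-\kappa$. Along every controlled trajectory,
$$\ell(\Psi(t))=e^{\lambda t}\ell(\Psi(0)). \tag{13}$$
Write $\ell(u,z,p)=\ell_1(u)+\ell_2(z)+\int\theta p$, with $\theta\in H$.

Choose arbitrary $u,p\in V$, $f\in H$ and $\varphi\in U$. Put $z=A^{-1}(f+B^*\varphi)$, and use the constant control $g=Bp+\varphi$. This control has the steady state $(z_*/\kappa,z_*,0)$, where $z_*=A^{-1}B^*g$. The initial state $(u,z,p)$ differs from it by an element of $D(\mathcal A)$. So we may differentiate (13) at $t=0$:
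$$\ell_1(z-\kappa u)+\ell_2(p)-\int\theta\big(f+\gamma(p-\kappa z+\kappa^2u)\big)=\lambda\,\ell(u,z,p).$$
Varying $u$ and $p$ gives
$$\ell_1(u)=-\frac{\kappa^2}{\lambda+\kappa}\int\gamma\theta u,\qquad \ell_2(p)=\int(\lambda+\gamma)\theta p. \tag{14}$$
Since $\lambda-\kappa+\kappa^2/(\lambda+\kappa)=\lambda^2/(\lambda+\kappa)$, the remaining terms give $\int\theta f+\int q_\lambda\theta z=0$.

With $\chi=A^{-1}(q_\lambda\theta)\in V$, this reads
$$\int_\Omega(\theta+\chi)f+\int_{\Gamma_N}\varphi\,B\chi=0\qquad\text{for all }f\in H,\ \varphi\in U .$$
Hence $\theta=-\chi\in V$, $B\theta=0$ and $A\theta+q_\lambda\theta=0$. Lemma 6 gives $\theta=0$, and then (14) gives $\ell=0$. This contradiction proves the claim.

### Step 5. The feedback

We finish with the usual spectral decomposition argument [18]. Fix $\omega\in(0,\kappa)$. Let $P$ be the Riesz projection of $F$ for the part of its spectrum in $|\mu|\ge e^{-\omega T}$. It has finite rank by Step 3.

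By Step 4 and the Hautus test, the finite-dimensional pair $(F|_{PX},PL)$ is controllable. Pole placement gives $K_1:PX\to L^2(0,T;U)$ such that $F|_{PX}+PLK_1$ is nilpotent. Put
$$K=K_0\Pi+K_1P .$$

The operator $S_\gamma(T)+LK=F+LK_1P$ coincides with $F$ on the invariant subspace $\ker P$. It is nilpotent on $X/\ker P$. Its spectral radius is therefore less than $e^{-\omega T}$. This gives the required decay at the times $jT$, and well-posedness gives it in between. So $\omega$ is attainable.

### Step 6. Sharpness

**(a)** The function $\zeta=u''+\gamma u'-\kappa\gamma u-\Delta u$ is continuous with values in $H^{-1}(\Omega)$, and $\|\zeta\|_{H^{-1}}\le C\|\Psi\|$. The equation inside $\Omega$ alone gives
$$\zeta'+\kappa\zeta=-\kappa^2\gamma u .$$
If $\|\Psi(t)\|=O(e^{-\omega t})$ with $\omega>\kappa$, then
$$\zeta(0)=\kappa^2\gamma\int_0^\infty e^{\kappa t}u(t)\,dt\in L^2(\Omega).$$
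This forces $\Delta u(0)\in L^2(\Omega)$. There are data with compact support in $\Omega$ that violate this, so the obstruction does not come from boundary compatibility.

**(b)** Let $T$ be a large multiple of the sampling period. Then $\|S_\gamma(T)+LK\|\le1/2$ for some bounded $K:X\to L^2(0,T;U)$. Apply this operator to $(0,\xi)$ and project onto $Y$. By Lemma 5(a), $W_\gamma(T)+L^wK'$ has essential norm at most $1/2$ for some bounded $K'$. By (12), every weakly null sequence of unit vectors $\xi_j$ satisfies
$$\limsup\|W_\gamma(T)\xi_j\|\le\tfrac12+\|K'\|\limsup\|O_\gamma\xi_j\|. \tag{15}$$

Suppose that the contraction $W_0(T)$ has essential norm $1$. Choose such a sequence with $\|W_0(T)\xi_j\|\to1$. By (1), $O_0\xi_j\to0$. Lemma 5(b) then gives $O_\gamma\xi_j\to0$ and $\|W_\gamma(T)\xi_j\|\to e^{-\gamma T/2}\ge1$. This contradicts (15).

So $\omega_{\rm ess}(W_0)<0$. By Section 5, $\mathcal G_0$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$. Hence $W_0$ is exponentially stable. ∎

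### A time-invariant closed loop

Infinite-horizon optimal control was a motivation for [1]. Theorem 4 supplies a finite cost condition without any sign assumption on $\gamma$.

**Corollary 9.** Assume (i) or (ii), and let $0\le\omega<\kappa$. For each $\Psi_0\in X$, the cost
$$\int_0^\infty e^{2\omega t}\big(\|\Psi\|^2+\|g\|^2\big)\,dt$$
has a unique minimizer among solutions of (M) with $\Psi(0)=\Psi_0$. The optimal trajectories form a $C_0$-semigroup on $X$ with norm at most $Ce^{-\omega t}$.

*Proof.* Theorem 4, with a rate in $(\omega,\kappa)$, shows that the infimum is at most $C\|\Psi_0\|^2$. The pairs $(\Psi,g)$ of finite cost form a closed affine subspace of a Hilbert space. So the minimizer exists, is unique, and depends linearly and boundedly on $\Psi_0$.

The tail of a minimizer is again a minimizer, which gives the semigroup property. Strong continuity follows from well-posedness. After multiplication by $e^{\omega t}$, every orbit of this semigroup is square integrable. By Datko's theorem [9, Thm. V.1.8], the rescaled semigroup is exponentially stable. ∎
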